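\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{say}[thm]{}

\renewcommand{\o}{{\mathcal O}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\aff}{{\mathbb A}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\map}{\dashrightarrow}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\ext}{\operatorname{Ext}}

\begin{document}

\title{Deformations and K-inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\map Y$ be a birational map of smooth, proper varieties such that
$K_X\geq K_Y$. We prove that first order deformations of $X$, and its
liftings modulo $p^2$, descend to $Y$. This is optimal. For every
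separably rationally connected 3-fold $Y$ there is such an $X$ (an
algebraic space) on which all first order deformations of $Y$ become
unobstructed. We also get projective examples where $X$ lifts to the Witt
vectors, but $Y$ does not lift modulo $p^3$.
\end{abstract}

\maketitle

Let $f:X\map Y$ be a birational map between smooth, proper varieties. If
we deform $X$, or lift it from characteristic $p$, does $Y$ follow? There
are three classical situations where it does.
\begin{itemize}
\item (Morphisms) If $f$ is a morphism, then deformations over any Artin
ring can be blown down \cite{wahl, cvs}.
\item (MMP steps) If $X$ is a complex projective variety and $f$ is a
sequence of steps of the minimal model program, then $f$ extends to
deformations over reduced bases \cite[Thm.2]{k-def}.
\item (Flops) The same holds for flops of complex 3-folds \cite{km-flips}.
\end{itemize}
In each of these $f$ is a {\it K-inequality}, that is, $K_X\geq K_Y$ on a
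common resolution. K-inequalities were long expected to behave like
birational morphisms. For derived categories this is part of the DK
conjecture \cite{kaw}, and that part was recently disproved by
Zhang--Zhang \cite{zz}. For deformations, Wang conjectured that
K-equivalent varieties have canonically isomorphic deformation spaces
\cite[Sec.4]{wang}.

We answer the question for K-inequalities, in every dimension and
characteristic. The answer is yes to first order
(Theorem~\ref{first.thm}), and no from the second order on. The failure is
as strong as it could be: passing from $Y$ to $X$ can remove every
obstruction (Theorems~\ref{src.thm} and~\ref{proj.thm}).

Of Wang's conjecture we obtain only the first order part
(Corollary~\ref{keq.cor}). Our examples are not K-equivalences, and the
conjecture itself remains open.

\section{Descent along a K-inequality}

\begin{defn}[K-inequalities and descent]\label{k.defn}
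We work over an algebraically closed field $k$ of any characteristic. A
{\it manifold} is a smooth, proper, connected algebraic space over $k$.

Let $f:X\map Y$ be a birational map of manifolds. Choose a normal $W$ and
proper, birational morphisms $a:W\to X$, $b:W\to Y$ such that
$b=f\circ a$. Define $K_X$ and $K_Y$ using the same rational form. We write
$$
X\geq_K Y \qtq{if} a^*K_X-b^*K_Y \quad\mbox{is effective},
$$
and call $X,Y$ {\it K-equivalent} if this divisor is 0. The relation
$\geq_K$ does not depend on $W$, it is transitive, and it holds when $f$ is
a morphism.

Assume that $X\geq_K Y$. A divisor on $Y$ that is exceptional over $X$
would have negative coefficient in $a^*K_X-b^*K_Y$. Thus $f^{-1}$ is an
open embedding on some open set $j:U\hookrightarrow Y$ whose complement has
codimension $\geq 2$.

Let $(A,\m)$ be a local Artin ring with residue field $k$. It need not be a
$k$-algebra. A {\it deformation} of $X$ over $A$ is a flat
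$X_A\to\spec A$ whose closed fiber is identified with $X$. An \'etale
morphism $V\to X$ lifts uniquely to an \'etale morphism $X_A|_V\to X_A$. We
say that $X_A$ {\it descends} to a deformation $Y_A$ of $Y$ if
$$
X_A|_U\cong Y_A|_U \qtq{as deformations of $U$.}
\eqno{(\ref{k.defn}.1)}
$$
Since $\o_{Y_A}=j_*(\o_{Y_A}|_U)$, such a $Y_A$ is unique, and the choice
of $U$ does not matter.

By $(R,\pi)$ we always mean a complete DVR with residue field $k$, for
instance $k[[t]]$ or the Witt ring $W(k)$. Set $R_m:=R/(\pi^m)$. A
{\it formal deformation} over $R$ is a compatible sequence of deformations
$X_m$ over the $R_m$.
\end{defn}

\begin{thm}\label{first.thm}
Let $X\geq_K Y$ be manifolds and assume that $\m^2=0$. Then every
deformation of $X$ over $A$ descends to a deformation of $Y$.
\end{thm}

\noindent{\it Remark \ref{first.thm}.1.} The main cases are
$A=k[t]/(t^2)$ and $A=W_2(k)$. The proof reduces to blow-ups of a regular
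surface, so neither resolution nor the minimal model program is needed.
\medskip

Proof. Set $U_A:=X_A|_U$. An extension of $U_A$ to $Y$ is unique, so it can
be constructed \'etale locally on $Y$. Thus from now on $Y$ is a smooth,
affine variety, $Z:=Y\setminus U$ has codimension $\geq 2$, and $U\to X$ is
\'etale. Since $Y$ is affine, it has a deformation $Y_A$. The difference of
$U_A$ and $Y_A|_U$ is a class
$$
c\in \m\otimes H^1(U,T_Y)=\m\otimes H^2_Z(Y,T_Y),
$$
and we need to prove that $c=0$. As $T_Y$ is locally free, the sheaf
${\mathcal H}^2_Z(T_Y)$ has no nonzero sections supported in codimension
$\geq 3$. It is therefore enough to show that $c$ vanishes near any point
$z\in Z$ that has codimension 2 in $Y$.

The scheme $\spec\o_{Y,z}$ is regular of dimension 2, and $X$ is proper. By
Chow's lemma and elimination of indeterminacies, the map
$\spec\o_{Y,z}\map X$ becomes a morphism after finitely many blow-ups of
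closed points. The closures of these points are generically smooth, since
$k$ is perfect. After shrinking $Y$ around $z$, we thus have morphisms
$$
X\stackrel{a}{\longleftarrow} W \stackrel{b}{\longrightarrow} Y,
$$
where $b$ is a composite of blow-ups of smooth, codimension 2 subvarieties
lying over $Z$, and $a$ extends $U\to X$.

Let $J_a, J_b$ be the divisors of the Jacobians of $a, b$. Then
$J_b-J_a=a^*K_X-b^*K_Y$ is effective. View $T_W$, $a^*T_X$ and $b^*T_Y$ as
subsheaves of the sheaf of rational vector fields on $W$. We have
$T_W\subset b^*T_Y$, and $a^*T_X\subset T_W(J_a)$ by Cramer's rule. Hence
$$
a^*T_X+b^*T_Y\subset {\mathcal T}:=(b^*T_Y)(J_b).
\eqno{(\ref{first.thm}.2)}
$$
All these sheaves agree on $U$. For a single blow-up as above, with
exceptional divisor $F$, the Jacobian divisor is $F$, and the derived
push-forward of $\o(F)$ is the structure sheaf. By induction
$Rb_*\o_W(J_b)=\o_Y$, so
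$$
H^1(W,{\mathcal T})=H^1(Y,T_Y)=0.
\eqno{(\ref{first.thm}.3)}
$$

Cover $W$ with affine open sets $W_i$. Choose deformations $W_{i,A}$, and
liftings $a_i:W_{i,A}\to X_A$, $b_i:W_{i,A}\to Y_A$ of $a,b$. These exist
by smoothness. Over $U$ the map $b_i$ is an open embedding, so we get
$$
\phi_i:=a_i\circ b_i^{-1}: Y_A|_{U\cap W_i}\to X_A,
$$
which is a lifting of $U\cap W_i\to X$. Over the affine set $W_i\cap W_j$
we can identify $W_{i,A}$ with $W_{j,A}$. Then $a_i-a_j$ is a section of
$\m\otimes a^*T_X$ and $b_i-b_j$ is a section of $\m\otimes b^*T_Y$. Since
$\m^2=0$,
$$
\phi_i-\phi_j=(a_i-a_j)-(b_i-b_j)\qtq{on} U\cap W_i\cap W_j.
$$
By (\ref{first.thm}.2), the cocycle $\{\phi_i-\phi_j\}$ thus extends to a
cocycle on $W$ with values in $\m\otimes{\mathcal T}$. It is a coboundary
by (\ref{first.thm}.3). So the $\phi_i$ can be corrected to glue to a
morphism $Y_A|_U\to X_A$ that lifts $U\to X$. This morphism is \'etale,
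hence $Y_A|_U\cong U_A$ and $c=0$. \qed

\subsection*{Failure in second order}{\ }
\medskip

The proof used $\m^2=0$ to make the difference of 2 liftings linear. The
next construction shows that the quadratic terms do cause trouble.

\begin{say}[A local model]\label{model.say}
Let $S$ be a smooth, affine surface and $(x,y):S\to\aff^2$ an \'etale
morphism such that the origin has a single preimage $o$. Let
$S_A\to \aff^2_A$ be its lifting. Fix $r\geq 1$ and set
$$
S^\circ:=S\setminus\{o\},\quad P:=S\times\p^r,\quad
P^\circ:=S^\circ\times\p^r.
$$
The coordinates on $\p^r$ are $w_0,\dots,w_r$.

Let $\tau$ be a linear form in $w_1,\dots,w_r$ with coefficients in $\m$.
Take the trivial $\p^r$-bundles over the open sets $(x\neq 0)$ and
$(y\neq 0)$ of $S_A$, with coordinates $w_j$ and $w'_j$. Glue them by
$$
w'_0=w_0+\frac{\tau}{xy}\qtq{and} w'_j=w_j \qtq{for} j\geq 1.
$$
This gives a deformation of $P^\circ$, denoted by $P^\circ_A(\tau)$.

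We also need another way to complete $P^\circ$ over $o$. Blow up $o\in S$,
and then the point of the exceptional curve where $y/x=0$. We get
$\tilde S\to S$. Let $E$ be the second exceptional curve and $E'$ the
birational transform of the first one; thus $K_{\tilde S/S}=E'+2E$. Let
$\tilde P\to \tilde S$ be the bundle of lines in $\o(2E)\oplus\o^r$. Its
restriction to $S^\circ$ is $P^\circ$.
\medskip

{\it Claim \ref{model.say}.1.} $K_{\tilde P}\geq K_P$ on the normalized
graph of $\tilde P\map P$.
\medskip

Proof. We omit the pull-backs. The inclusion
$\o^{r+1}\subset \o(2E)\oplus\o^r$ gives an inclusion of the tautological
line bundles $\o_P(-1)\subset\o_{\tilde P}(-1)$. Therefore
$$
\omega_{\tilde P}=\omega_{\tilde S}(-2E)\otimes\o_{\tilde P}(-r-1)
=\omega_S(E')\otimes\o_{\tilde P}(-r-1)
$$
contains $\omega_S\otimes\o_P(-r-1)=\omega_P$. \qed
\medskip

{\it Claim \ref{model.say}.2.} Assume that $\tau=s\sigma$, where $s$ and
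the coefficients of the linear form $\sigma$ are in $\m$. Then
$P^\circ_A(\tau)$ extends to a deformation $\tilde P_A(s,\sigma)$ of
$\tilde P$, compatibly with passing to quotients of $A$.
\medskip

Proof. Blow up the section $(x-s=y=0)$ of $S_A$ and set $u:=y/(x-s)$. Then
blow up the section $(x=u=0)$. This gives a deformation $\tilde S_A$ of
$\tilde S$; we again call the last exceptional divisor $E$. The divisors of
zeros of $x$ and of $u$ are $E+D_1$ and $E+D_2$, where
$D_1\cap D_2=\emptyset$. So the open sets $N_i:=\tilde S_A\setminus D_i$
cover $\tilde S_A$, and $1/(xu)$ is a section of $\o(2E)$ over
$N_1\cap N_2$. Take a copy of $\o(2E)\oplus\o^r$ over each $N_i$, with
coordinates $w_j$ and $w''_j$, and glue them by
$$
w''_0=w_0-\frac{\sigma}{xu}\qtq{and} w''_j=w_j\qtq{for} j\geq 1.
$$
The associated bundle of lines is $\tilde P_A(s,\sigma)$. Over $S^\circ$,
the sets $N_1,N_2$ become $(x\neq 0)$ and $(y\neq 0)$, and
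$$
-\frac{\sigma}{xu}=-\frac{\sigma(x-s)}{xy}=\frac{\tau}{xy}-\frac{\sigma}{y}.
$$
Thus $w'_0:=w''_0+\sigma/y$ gives an isomorphism with $P^\circ_A(\tau)$. It
is the identity modulo~$\m$. \qed
\medskip

{\it Claim \ref{model.say}.3.} If $\tau\neq 0$, then $P^\circ_A(\tau)$ does
not extend to a deformation of $P$.
\medskip

Proof. Passing to a quotient of $A$, we may assume that $\m\tau=0$ but
$\tau\neq 0$. If there is an extension, then the function $w_0/w_1$ on the
affine set $(w_1\neq 0)\subset P$ lifts to it. In our 2 charts the lifting
has the form $w_0/w_1+h_1$ and $w'_0/w_1+h_2$, where the $h_i$ vanish
modulo $\m$. Since $\m\tau=0$, the coordinate change has no effect on
$h_2$, hence
$$
\frac{\tau}{w_1xy}=h_1-h_2.
$$
Here $h_1$ has poles only along $(x=0)$, and $h_2$ only along $(y=0)$. As
$x,y$ is a regular sequence, this forces $\tau/w_1\in(x,y)$, which is not
the case. \qed
\end{say}

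\begin{exmp}\label{3fold.exmp}
Take $S=\aff^2\subset\p^2$ and $r=1$. Then $Y:=\p^2\times\p^1$ is a
compactification of $P$. Let $X$ be the bundle of lines in
$\o(2E)\oplus\o$ over the twice blown-up plane. These are projective
3-folds and $X\geq_K Y$. Over $A=R_3$ choose $s=\pi$ and $\sigma=\pi w_1$.

The formulas of (\ref{model.say}.2) make sense over the whole blown-up
plane: we close up $D_1,D_2$, and $1/(xu)$ has no pole along the line at
infinity. So we get a deformation of $X$ over $R_3$. By
(\ref{model.say}.3) it does not descend to $Y$.

K-inequalities given by a $\p^1$-bundle over a blown-up surface also appear
in \cite[Sec.4]{zz}, where they are used against the DK conjecture.
\end{exmp}

\subsection*{Removing obstructions}{\ }
\medskip

In Example~\ref{3fold.exmp} the variety $Y$ does deform over $R_3$; only
the map is lost. However, when $Y$ is obstructed, the parameters $\tau$ can
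be used to cancel the obstructions.

\begin{defn}\label{fiber.defn}
Let $Y$ be a smooth, projective variety of dimension $r+2\geq 3$ and
$Z\subset Y$ a smooth subvariety of codimension 2. Composing
$T_Z\subset T_Y|_Z$ with
$$
H^0(Z,T_Y|_Z\otimes\det N_Z)=\ext^2_Y(\o_Z,T_Y)\to H^2_Z(Y,T_Y)\to H^2(Y,T_Y)
$$
gives the Gysin map $\gamma_Z:H^0(Z,T_Z\otimes\det N_Z)\to H^2(Y,T_Y)$.

A {\it pointed fiber} of $Y$ is a pair $(Z,q)$, where $Z\cong\p^r$ has
trivial normal bundle and $q\in Z$. Choose coordinates such that
$q=(1{:}0{:}\cdots{:}0)$, and a trivialization of $\det N_Z$. Let
$$
\n(Z,q)\subset H^0(Z,T_Z\otimes\det N_Z)
$$
be the span of the vector fields $w_j\,\partial/\partial w_0$ for
$j\geq 1$. It depends only on $(Z,q)$. If $r=1$, it consists of the
sections that vanish to order 2 at $q$.
\end{defn}

\begin{thm}\label{remove.thm}
Let $Y$ be a smooth, projective variety of dimension $\geq 3$ and
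$(Z_i,q_i)$ finitely many disjoint pointed fibers. Assume that the images
$\gamma_{Z_i}\bigl(\n(Z_i,q_i)\bigr)$ span $H^2(Y,T_Y)$. Then there is a
manifold $X\geq_K Y$ with the following property.
\begin{enumerate}
\item For every $R$ and every deformation $Y_2$ of $Y$ over $R_2$, there is
a formal deformation $\{X_m\}$ of $X$ over $R$ such that $X_2$ descends to
$Y_2$.
\end{enumerate}
\end{thm}

Proof. The Hilbert scheme of $Y$ is a smooth surface at $[Z_i]$, and the
map from the universal family to $Y$ is \'etale along $Z_i$. The family is
trivial over an \'etale neighborhood $(S_i,o_i)$ of $[Z_i]$. After
shrinking $S_i$, we may assume that it is as in
Paragraph~\ref{model.say}, that $P_i:=S_i\times\p^r\to Y$ is \'etale, and
that the preimage of $Z:=\cup_jZ_j$ is $\{o_i\}\times\p^r$. We choose the
coordinates such that $q_i=(1{:}0{:}\cdots{:}0)$. Set $U:=Y\setminus Z$,
and let $P,P^\circ,\tilde P$ be the disjoint unions of the
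$P_i,P_i^\circ,\tilde P_i$.

The push-out of an open embedding along an \'etale morphism exists as an
algebraic space, and it is \'etale covered by the 2 pieces
\cite[Thm.C]{rydh}. For example, $Y$ is the push-out of
$U\leftarrow P^\circ\hookrightarrow P$. Define $X$ as the push-out of
$$
U\leftarrow P^\circ\hookrightarrow\tilde P.
$$
It is smooth and of finite type. Gluing $U$ to the normalized graph of
$\tilde P\map P$ in the same way gives $W$, with proper, surjective
morphisms to $X$ and to $Y$. Since $Y$ is proper, so is $W$, hence $X$ is
separated and proper. Finally $X\geq_K Y$ by (\ref{model.say}.1).

We have $H^j(P,T_P)=0$ for $j>0$. Thus the Mayer--Vietoris sequence of
$U,P\to Y$ contains
$$
H^1(U,T)\to H^1(P^\circ,T)\stackrel{\delta}{\to} H^2(Y,T)\to
H^2(U,T)\to H^2(P^\circ,T),
$$
where $T$ stands for the tangent sheaves. For $\theta\in\n(Z_i,q_i)$, the
\v{C}ech cocycle $\theta/(xy)$ defines a class in $H^1(P_i^\circ,T)$, and
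$\delta$ maps it to a nonzero multiple of $\gamma_{Z_i}(\theta)$. Our
assumption therefore implies the following.
\begin{enumerate}\setcounter{enumi}{1}
\item $H^2(U,T)\to H^2(P^\circ,T)$ is injective.
\item $H^1(P^\circ,T)$ is spanned by the image of $H^1(U,T)$ and the
classes $\theta/(xy)$.
\end{enumerate}

For $m\geq 2$ we construct a compatible sequence of triples
$(U_m,\tau_m,\iota_m)$. Here $U_m$ is a deformation of $U$ over $R_m$,
$\tau_m$ consists of one linear form for each $i$, and
$$
\iota_m: U_m|_{P^\circ}\cong P^\circ_{R_m}(\tau_m)
$$
is an isomorphism of deformations. Since $H^1(P,T_P)=0$, the deformation
$Y_2|_P$ is isomorphic to the product one. So we can start with
$U_2:=Y_2|_U$ and $\tau_2:=0$.

Assume that the $m$th triple is given, and lift $\tau_m$ to some $\tau'$
over $R_{m+1}$. Then $P^\circ_{R_{m+1}}(\tau')$ is a lifting of
$U_m|_{P^\circ}$. Thus the obstruction to lifting $U_m$ restricts to 0 on
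$P^\circ$, and a lifting $U'$ exists by (2). Now $U'|_{P^\circ}$ and
$P^\circ_{R_{m+1}}(\tau')$ are liftings of the same deformation, so they
differ by an element of $H^1(P^\circ,T)$. We are free to change $U'$ by any
element of $H^1(U,T)$. Adding $\pi^m\lambda$ to the $i$th form in $\tau'$
changes the second lifting by the class of
$(\lambda\,\partial/\partial w_0)/(xy)$. By (3) we can make the difference
0. This gives $(U_{m+1},\tau_{m+1},\iota_{m+1})$.

Set $\tau:=\varprojlim\tau_m$. Its coefficients are in $(\pi^2)$ since
$\tau_2=0$. Thus $\tau=\pi\sigma$, where the coefficients of $\sigma$ are
in $(\pi)$, and (\ref{model.say}.2) applies. Define $X_m$ as the push-out
of
$$
U_m\leftarrow P^\circ_{R_m}(\tau)\hookrightarrow\tilde P_{R_m}(\pi,\sigma).
$$
Both pieces are flat over $R_m$, and the diagrams are compatible with
reduction. So $\{X_m\}$ is a formal deformation of $X$, and
$X_2|_U=Y_2|_U$. \qed

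\subsection*{Comments on smoothing nodes}{\ }
\medskip

For $r=1$ the construction has a classical interpretation. Setting
$w_0=v_1/x$ and $w'_0=v_2/y$ identifies $P^\circ_A(\tau)$ with the part of
the hypersurface
$$
(xv_2-yv_1=\tau)\subset S_A\times\p^2_{v_1,v_2,w_1}
$$
that lies over $S^\circ$. This is a smoothing of a node. The node arises by
blowing up $q$, which turns $Z$ into a $(-1,-1)$-curve, and then
contracting $Z$.

Thus the interaction between $\tau$ and $H^2(Y,T_Y)$ is the one found by
Friedman \cite{fri} in his study of smoothings of nodal 3-folds. The
additional ingredient is (\ref{model.say}.1--2). If the smoothing parameter
is a product of 2 nonunits, then the nodal fiber can be traded for a smooth
one that lies above $Y$ in the K-ordering. By Theorem~\ref{first.thm}, this
is impossible when the node is smoothed to first order.

\section{Applications}

We first spell out what Theorem~\ref{first.thm} gives for K-equivalences.
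Then we verify the assumption of Theorem~\ref{remove.thm} in 2 situations.

\subsection*{K-equivalent varieties}{\ }
\medskip

Beyond dimension 3, deformations of K-equivalent varieties have been
compared for holomorphic symplectic manifolds \cite{huy}, and in the
presence of a derived equivalence \cite{toda, moore}. Liftability is not a
birational invariant \cite{ls, az}. It is one among Calabi--Yau 3-folds of
characteristic $p>5$, under suitable resolution assumptions
\cite[Cor.6.2]{hw}. To first order, K-equivalence alone is enough.

\begin{cor}\label{keq.cor}
Let $X,Y$ be K-equivalent manifolds. If $\m^2=0$, then descent is a
bijection between the isomorphism classes of their deformations over $A$.
In particular,
\begin{enumerate}
\item $H^1(X,T_X)$ and $H^1(Y,T_Y)$ are canonically isomorphic, and
\item if $\operatorname{char}k>0$, then $X$ lifts to $W_2(k)$ iff $Y$ does.
\end{enumerate}
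\end{cor}

Proof. Apply Theorem~\ref{first.thm} to $f$ and to $f^{-1}$. The 2 maps are
inverse to each other by uniqueness. \qed

\subsection*{Rationally connected 3-folds}{\ }
\medskip

A morphism $g:\p^1\to Y$ is {\it very free} if $g^*T_Y$ is ample. A smooth,
projective $Y$ is {\it separably rationally connected} if such a $g$
exists. The deformations of these varieties can be badly obstructed,
already for blow-ups of $\p^3$. Examples are the blow-up of Mumford's curve
\cite{mum} and the non-liftable 3-folds of \cite{az}.

\begin{thm}\label{src.thm}
Let $Y$ be a smooth, projective, separably rationally connected 3-fold.
Then there is a manifold $X\geq_K Y$ that satisfies
(\ref{remove.thm}.1).
\end{thm}

We do not claim that this $X$ is projective, or that its formal
deformations are algebraizable.

\begin{cor}\label{src.cor}
Let $Y$ be as above and $\operatorname{char}k=p>0$.
\begin{enumerate}
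\item $Y$ lifts to $W_2(k)$ iff there is a manifold $X\geq_K Y$ that lifts
formally to $W(k)$.
\item There is always a manifold $X\geq_K Y$ that lifts formally to
$W(k)[\sqrt{p}]$.
\end{enumerate}
\end{cor}

Proof. Theorems~\ref{first.thm} and~\ref{src.thm} give (1). If
$R=W(k)[\sqrt p]$ then $R_2\cong k[t]/(t^2)$, so for (2) we can take $Y_2$
to be the trivial deformation. \qed
\medskip

Proof of Theorem~\ref{src.thm}. Let $\beta:Y'\to M$ be the blow-up of a
smooth variety along a smooth subvariety $C$. The cokernel of
$T_{Y'}\to\beta^*T_M$ is the universal quotient bundle on the exceptional
divisor \cite[15.4]{ful}, hence
$$
R\beta_*T_{Y'}=\ker\bigl[T_M\to N_C\bigr].
\eqno{(\ref{src.thm}.1)}
$$
We also use the following properties of very free curves on $Y$; see
\cite[II.1.8, II.3, II.7.6 and IV.3.9]{k-rc}.
\begin{enumerate}\setcounter{enumi}{1}
\item They are parametrized by a smooth scheme $H$, and the evaluation map
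$\p^1\times H\to Y$ is smooth and surjective.
\item A general deformation of a very free curve is an embedding, and it
misses any given closed subset $B$ of codimension $\geq 2$. Through every
point $y$ there is an embedded, very free curve with general tangent
direction at $y$, that meets $B$ at most at $y$.
\item If we glue 2 very free curves at one point, the resulting map from a
nodal curve is a limit of very free curves.
\end{enumerate}

The Serre dual of $H^2(Y,T_Y)$ is $H^1(Y,\Omega_Y\otimes\omega_Y)$. Given
$\eta$ in the latter space, a map $g:\p^1\to Y$ and
$\theta\in H^0(\p^1,g^*\omega_Y^{-1})$, pull back $\eta$ as a differential
form and multiply it by $\theta$. We get a number
$$
\langle\eta;g,\theta\rangle\in H^1(\p^1,\Omega_{\p^1})=k.
$$
If $g$ is an embedding with image $Z$, then
$\omega_Y^{-1}|_Z=T_Z\otimes\det N_Z$. Since the Gysin map is dual to
restriction, $\langle\eta;g,\theta\rangle$ is, up to sign, the value of
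$\eta$ on $\gamma_Z(\theta)$.

Let $\eta\neq 0$. By Lemma~\ref{detect.lem} there is a very free $g$ such
that the functional $\langle\eta;g,\cdot\rangle$ is nonzero. This is an
open condition on $g$. So, by (3), we may assume that $g$ is an embedding
whose image $Z$ misses finitely many given curves. Write
$N_Z\cong\o(d_1)\oplus\o(d_2)$. Then $d_1,d_2\geq 1$, and
$\omega_Y^{-1}|_Z$ has degree $d+2$, where $d:=d_1+d_2$. The sections with
divisor
$$
(\theta=0)=2q+p_1+\cdots+p_d,\qtq{with distinct points $q,p_1,\dots,p_d$,}
\eqno{(\ref{src.thm}.5)}
$$
span $H^0(Z,\omega_Y^{-1}|_Z)$. Indeed, for fixed $q$ they are dense in the
subspace of sections vanishing doubly at $q$, and 2 such subspaces span the
whole. Thus one of these $\theta$ pairs nontrivially with $\eta$.

Repeating this finitely many times, we get disjoint, embedded, very free
curves $Z_i$ and sections $\theta_i$ of the form (\ref{src.thm}.5), with
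zeros $q_i, p_{ij}$, such that every $\eta\neq 0$ pairs nontrivially with
some $(Z_i,\theta_i)$.

Using (3), choose pairwise disjoint, embedded, very free curves $C_{ij}$,
such that $C_{ij}$ meets $\cup_\ell Z_\ell$ only at $p_{ij}$, and has
general tangent direction there. Let $\beta:Y'\to Y$ be their blow-up and
$Z'_i\cong Z_i$ the birational transforms. Then $N_{Z'_i}\subset N_{Z_i}$
is the sheaf of sections whose value at each $p_{ij}$ points in the
direction of $C_{ij}$. Each such general condition lowers the larger
summand by 1. After $d$ steps we arrive at $N_{Z'_i}\cong\o\oplus\o$.
Furthermore,
$$
\omega_{Y'}^{-1}|_{Z'_i}=\omega_Y^{-1}|_{Z_i}\bigl(-\textstyle{\sum_j}p_{ij}\bigr),
$$
so $\theta_i$ is a section $\theta'_i$ of this line bundle, with divisor
$2q_i$. That is, $(Z'_i,q_i)$ is a pointed fiber of $Y'$ and
$\theta'_i\in\n(Z'_i,q_i)$.

The value of $\beta^*\eta\in H^1(Y',\Omega_{Y'}\otimes\omega_{Y'})$ on
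$(Z'_i,\theta'_i)$ equals the value of $\eta$ on $(Z_i,\theta_i)$. In
particular, $\beta^*$ is injective. Since $H^1(C_{ij},N_{C_{ij}})=0$,
(\ref{src.thm}.1) shows that $h^2(Y',T_{Y'})=h^2(Y,T_Y)$, so $\beta^*$ is
bijective. Hence the $\gamma_{Z'_i}(\theta'_i)$ span $H^2(Y',T_{Y'})$, and
Theorem~\ref{remove.thm} gives $X\geq_K Y'\geq_K Y$.

Finally, let $Y_2$ be a deformation of $Y$ over $R_2$. The $C_{ij}$ lift to
$Y_2$, again since $H^1(C_{ij},N_{C_{ij}})=0$. Blowing up the liftings
gives a deformation $Y'_2$ of $Y'$ that descends to $Y_2$. Now apply
(\ref{remove.thm}.1) to $Y'_2$. \qed
\medskip

The second half of the next proof is a variant of the method of testing
vector bundles on rational curves; compare \cite{bds}.

\begin{lem}\label{detect.lem}
Let $Y$ be as in Theorem~\ref{src.thm} and
$\eta\in H^1(Y,\Omega_Y\otimes\omega_Y)$. Assume that
$\langle\eta;g,\theta\rangle=0$ for every very free $g$ and every $\theta$.
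Then $\eta=0$.
\end{lem}

Proof. Set ${\mathcal E}:=\Omega_Y\otimes\omega_Y$. First we show that
$$
g^*\eta=0\qtq{in} H^1(\p^1,g^*{\mathcal E})\qtq{for every very free $g$.}
\eqno{(\ref{detect.lem}.1)}
$$
The pairs $(g,\theta)$ form a vector bundle over $H$, so a smooth scheme.
The function $\langle\eta;g,\theta\rangle$ vanishes on it, hence so do its
derivatives.

Trivialize $\omega_Y$ on an affine cover of $Y$. Then $\eta$ is given by
1-forms on the overlaps and $\theta$ by local functions. A tangent vector
at $(g,\theta)$ consists of $v\in H^0(\p^1,g^*T_Y)$ and local functions
$\dot\theta$. If a change of trivialization multiplies $\theta$ by a unit
$h$ on $Y$, then
$$
\dot\theta\mapsto h\dot\theta+dh(v)\,\theta.
\eqno{(\ref{detect.lem}.2)}
$$
For any $v$ there is such a $\dot\theta$, since
$H^1(\p^1,g^*\omega_Y^{-1})=0$. By Cartan's formula, the derivative of
$\langle\eta;g,\theta\rangle$ in the direction $(v,\dot\theta)$ is the
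class of the cocycle
$$
\dot\theta\,\eta-\eta(v)\,d\theta+\theta\,\iota_vd\eta+d\bigl(\theta\,\eta(v)\bigr).
\eqno{(\ref{detect.lem}.3)}
$$
The last term is the differential of a class in $H^1(\p^1,\o)=0$, so it can
be dropped.

Let $\ell_1,\ell_2$ be a basis of $H^0(\p^1,\o(1))$, and pick
$$
v_0\in H^0\bigl(\p^1,g^*T_Y(-1)\bigr),\qquad
\theta_0\in H^0\bigl(\p^1,g^*\omega_Y^{-1}(-1)\bigr).
$$
We use (\ref{detect.lem}.3) for $(v,\theta)=(\ell_1v_0,\ell_2\theta_0)$ and
for $(v,\theta)=(\ell_2v_0,\ell_1\theta_0)$. The product $v\otimes\theta$
is the same in both cases, so, by (\ref{detect.lem}.2), we can use the same
$\dot\theta$. On subtracting, the first and third terms cancel. What
remains is that
$$
\eta(v_0)\,\theta_0\cdot(\ell_1\,d\ell_2-\ell_2\,d\ell_1)=0
\qtq{in} H^1(\p^1,\Omega_{\p^1}).
$$
The last factor trivializes $\Omega_{\p^1}(2)$. Since $g$ is very free, the
products $v_0\otimes\theta_0$ span
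$H^0\bigl(\p^1,g^*(T_Y\otimes\omega_Y^{-1})(-2)\bigr)$, which is the Serre
dual of $H^1(\p^1,g^*{\mathcal E})$. This proves (\ref{detect.lem}.1).

Let $Q\to Y$ be the ${\mathcal E}$-torsor with class $\eta$. For very free
$g$, all summands of $g^*{\mathcal E}$ have negative degree. Together with
(\ref{detect.lem}.1), this shows that $g$ has a unique lifting
$\tilde g:\p^1\to Q$.

Let $g_1,g_2$ be very free curves with $g_1(t_1)=g_2(t_2)$. Glue them at
these points, and smooth the resulting nodal curve as in
(\ref{src.thm}.4). The pull-back of ${\mathcal E}$ has no sections on the
members of this family. So its first higher direct image is locally free
and commutes with base change. The section defined by $\eta$ vanishes on
the general member, hence also on the nodal curve. Thus the nodal curve
lifts to $Q$, and therefore $\tilde g_1(t_1)=\tilde g_2(t_2)$.

The same base change argument shows that the $\tilde g$ fit together to a
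morphism $\p^1\times H\to Q$. We have just seen that it is constant on the
closed fibers of the smooth surjection $\p^1\times H\to Y$. The fiber
product of this surjection with itself is reduced, so the morphism descends
to a section of $Q$. Thus $\eta=0$. \qed

\subsection*{Projective examples}{\ }
\medskip

If the pointed fibers all come from the same projective bundle, then the
manifold $X$ of Theorem~\ref{remove.thm} is projective. This is already
enough to absorb the obstructions of any projective curve.

\begin{thm}\label{proj.thm}
Let $C\subset\p^r$ be a smooth curve. There are smooth, projective,
rational varieties $X\geq_K Y$ of dimension $r+2$ such that
\begin{enumerate}
\item $Y$ has a deformation over $A$ iff $C$ lifts to a flat subscheme of
$\p^r_A$, and
\item for every $R$ and every deformation $Y_2$ of $Y$ over $R_2$, there is
a smooth, projective $R$-scheme with closed fiber $X$, whose reduction to
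$R_2$ descends to $Y_2$.
\end{enumerate}
\end{thm}

Proof. Choose $h:C\to\p^2$, birational onto its image $\Gamma$, such that
$H^1(C,h^*\o(1))=0$. Then $H^1(C,h^*T_{\p^2})=0$. Embed $C$ into
$M:=\p^2\times\p^r$ using $h$ and the given embedding, and let $Y\to M$ be
its blow-up.

The deformations of $Y$ are the blow-ups of the deformations of the pair
$(M,C)$; see \cite[Sec.2]{ls} or \cite[Sec.2]{az}. Since $M$ is rigid and
$h$ extends to every deformation of $C$, this gives (1).

We have $H^1(M,T_M)=H^2(M,T_M)=0$, so (\ref{src.thm}.1) gives
$H^2(Y,T_Y)\cong H^1(C,N_C)$. This is a quotient of
$H^1(C,T_M|_C)=H^1(C,T_{\p^r}|_C)$.

For $o\in\p^2\setminus\Gamma$ set $Z_o:=\{o\}\times\p^r\subset Y$. Let
$x,y$ be local coordinates at $o$ and
$$
\delta_o\in H^1(\p^2\setminus\{o\},\o)\cong H^2_o(\p^2,\o)
$$
the class of $1/(xy)$. Let $\theta$ be a vector field on $\p^r$. Up to a
nonzero scalar, $\gamma_{Z_o}(\theta)$ is the image of
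$\delta_o\cdot\theta\in H^1(M\setminus Z_o,T_M)\cong H^2_{Z_o}(M,T_M)$.
Restriction from $M$ to $C$ factors through $M\setminus Z_o$. So, under
$H^2(Y,T_Y)\cong H^1(C,N_C)$, this becomes the class of
$$
(h^*\delta_o)\cdot\theta|_C\in H^1(C,T_{\p^r}|_C).
$$
In the same way, the isomorphism
$H^1(\Gamma,\o_\Gamma)\cong H^2(\p^2,\o(-\Gamma))$ takes $\delta_o|_\Gamma$
to the functional on $H^0\bigl(\p^2,\omega_{\p^2}(\Gamma)\bigr)$ given by
evaluation at $o$. These functionals span the dual space as $o$ runs
through any nonempty open set. Since
$H^1(\Gamma,\o_\Gamma)\to H^1(C,\o_C)$ is surjective, the corresponding
$h^*\delta_o$ span $H^1(C,\o_C)$.

For each of the $r+1$ coordinate points $q\in\p^r$, choose finitely many
points $o$ such that the $h^*\delta_o$ span $H^1(C,\o_C)$. We can arrange
that no $o$ is used twice. The vector fields $w_j\,\partial/\partial w_i$
with $i\neq j$ generate $T_{\p^r}$, and $H^1$ is right exact on a curve.
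Thus the pointed fibers $(Z_o,q)$ satisfy the assumption of
Theorem~\ref{remove.thm}.

In the proof of that theorem we can now choose the $S_i$ to be Zariski open
in $\p^2$. Then $X$ is the blow-up, along $C$, of the projectivization of a
vector bundle over a blow-up of $\p^2$. So $X$ is projective and
$H^2(X,\o_X)=0$. An ample line bundle thus lifts to every formal
deformation of $X$, and Grothendieck's existence theorem gives (2). \qed
\medskip

By a theorem of Vakil \cite[Thm.1.1]{vak}, every singularity of finite type
over $\z$ appears, up to smooth morphisms, on the Hilbert scheme of smooth
curves in some projective space. Applying this to $\spec\z/(p^m)$ gives a
curve that lifts to $W_m(k)$, but to no $A$ in which $p^m\neq 0$. So the
exponent 2 in Theorem~\ref{first.thm} is optimal for projective varieties
too, even if we forget the birational map.

\begin{cor}\label{witt.cor}
Assume that $\operatorname{char}k=p>0$ and let $m\geq 2$. There are smooth,
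projective, rational varieties $X\geq_K Y$ such that $X$ lifts to a smooth,
projective scheme over $W(k)$, while $Y$ lifts to $W_m(k)$ but not to
$W_{m+1}(k)$. \qed
\end{cor}

\end{document}
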